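\documentclass[showpacs,amsmath,amssymb]{revtex4}
\begin{document}

\title{{\Large Spin and Feynman's Rest of the Universe}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A moving hadron acquires an entropy when the time separation between its quarks is not observed. Kim and Wigner computed this entropy, $S_n(\eta)$, for the $n$-th longitudinal excitation of the covariant harmonic oscillator at rapidity $\eta$. It is shown here that their formula is a lower bound, up to an absolute additive constant, for every two-quark wave function with spin $\ell$, helicity $m$ and zero entropy at rest, if $n$ is taken to be $\ell-|m|$. The radial function and the time-like excitation are arbitrary, and no potential is assumed. The same bound holds for all remaining wave functions of this spin and helicity when twice the rest-frame entropy is added. The exact entropy is also obtained for the oscillator states of definite mass and spin. The lowest of these states attains the bound up to a constant, which is less than one bit when $n\tanh^2\eta$ is large. In the language of squeezed states, angular momentum forces an entanglement which cannot be inferred from the entropies of the input modes.
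\end{abstract}

\pacs{11.30.Cp, 12.39.Ki, 42.50.-p}

\maketitle

\section{Introduction}\label{intro}

Wigner showed in 1939 that all inertial observers agree on the mass and the spin of a particle~\cite{wig39}. They need not agree on how much they know about its interior. The separation between two quarks is a four-vector $({\bf x},t)$. An observer who measures only ${\bf x}$ has to integrate over $t$, and the meaning of this variable depends on the frame.

This question has been studied through the equation of Feynman, Kislinger and Ravndal~\cite{fkr71}, whose internal part is
\begin{equation}\label{fkr}
\frac12\left[\left(-\nabla^2+r^2\right)-\left(-\partial_t^2+t^2\right)\right]\psi=(\lambda+1)\psi ,\qquad r=|{\bf x}| .
\end{equation}
Kim, Noz and Oh built representations of the Poincar\'e group from the solutions with $t$ in its ground state~\cite{kno79}. A boost along $z$ with rapidity $\eta>0$ gives
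\begin{equation}\label{boost}
\psi_\eta(x,y,z,t)=\psi(x,y,cz-st,ct-sz),\qquad c=\cosh\eta,\quad s=\sinh\eta,\quad \beta=\tanh\eta .
\end{equation}
Kim identified this transformation with the two-mode squeeze of quantum optics~\cite{kim09}. The variable $t$ plays the part of an undetected photon, and belongs to what Feynman called the rest of the universe~\cite{fey72}. The trace over $t$ leaves a density matrix $\rho_\eta$, with entropy and purity
\begin{equation}
S(\eta)=-{\rm Tr}\,\rho_\eta\ln\rho_\eta,\qquad P(\eta)={\rm Tr}\,\rho_\eta^2,\qquad S\ge-\ln P .
\end{equation}
Let $\chi_n$ be the oscillator eigenfunctions. For $\chi_n(z)\chi_0(t)$, the eigenvalues of $\rho_\eta$ and the entropy are~\cite{kiwi90,kim09}
\begin{equation}\label{kw}
B_n(k)=\binom{n+k}{k}\frac{\beta^{2k}}{c^{2(n+1)}},\qquad S_n(\eta)=-\sum_k B_n(k)\ln B_n(k).
\end{equation}
These Cartesian states do not in general have a definite spin, and they belong to one special potential. We would like to know how much of Eq.(\ref{kw}) survives for other wave functions.

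Quantum optics supplies part of the answer. With $t$ in its ground state, every spatial wave function has $S\ge S_0(\eta)$~\cite{ghg15}. This has been refined by bounds which involve the entropies of the input modes~\cite{dmg14,dtg17}, and recent work has carried bounds of this kind much further for beam splitters and additive noise~\cite{epni26,bm26}. De Palma and Hackl showed that the rate of entropy growth at large $\eta$ does not depend on the state~\cite{dh22}. None of these results yields the growth of $S_n$ with $n$. A bound in terms of input entropies cannot do so, because $\chi_n$ is a pure state for every $n$.

Angular momentum is known to strengthen the position-momentum entropic uncertainty relation~\cite{rsd12}. The polarization of a meson is also known to affect the entanglement between its quarks~\cite{zzlw26}. Here we show that spin controls the entropy of the time separation.

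Let us consider all normalized wave functions with spin $\ell$ and helicity $m$,
\begin{equation}\label{wf}
\psi({\bf x},t)=Y_{\ell m}({\bf x}/r)\,\frac{f(r,t)}{r},\qquad \int|f|^2\,dr\,dt=1 .
\end{equation}
No equation is imposed on $f$. We call $\psi$ separable if $f=R(r)g(t)$, which is equivalent to $S(0)=0$. We take $m\ge0$ without loss of generality, and write
\begin{equation}\label{defs}
n=\ell-m,\qquad X=(n+1)\sinh^2 2\eta,\qquad N=\frac{\ell(\ell+1)-m^2}{\sqrt{\ell(\ell+1)}} .
\end{equation}
The last quantity is used for $\ell\ge1$, where $(n+1)/\sqrt2\le N\le 2n+1$.

Our main result is that there is an absolute constant $\gamma>0$ such that, for all $\ell$, $m$ and $\eta$,
\begin{align}
P(\eta)&\le(1+\gamma X)^{-1/2} &&\text{for every separable wave function,}\label{mainP}\\
S(\eta)+2S(0)&\ge\tfrac12\ln(1+\gamma X) &&\text{for every wave function.}\label{mainS}
\end{align}
We shall see that $S_n(\eta)$ differs from $\frac12\ln(1+X)$ by a bounded amount. Thus
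\begin{equation}\label{universal}
S(\eta)+2S(0)\ge S_{\ell-|m|}(\eta)-C ,
\end{equation}
and an oscillator state attains this bound up to a constant. Throughout the paper, $C$ and the constants in $O(\cdot)$ are absolute unless $\eta$ is said to be fixed. When $n\beta^2\to\infty$ we obtain explicit constants:
\begin{equation}\label{window}
\frac12\ln\left(\frac{\pi^2}{12}N\sinh^22\eta\right)-o(1)\ \le\ \inf_f\left[S(\eta)+2S(0)\right]\ \le\ \frac12\ln\left(\frac{3\pi e}{8}N\sinh^22\eta\right)+o(1),
\end{equation}
uniformly in $\ell$, $m$ and $\eta$. The two sides differ by $\frac12\ln(9e/2\pi)<\ln 2$.

In Sec.~\ref{sqz}, we extend Eq.(\ref{kw}) to oscillator states with spin and obtain the upper bounds. In Sec.~\ref{radial}, the radial function is eliminated by means of two identities. In Sec.~\ref{angular}, we estimate the angular integral which remains. In Sec.~\ref{restof}, we prove the lower bounds, and find a regime in which the oscillator is optimal without any loss in the constant.

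\section{Squeezed States with Spin}\label{sqz}

A solution of Eq.(\ref{fkr}) at level $\lambda$, with $t$ in its ground state, has the form
\begin{equation}
\psi=\sum_{j=0}^{\lambda}\sqrt{q_j}\,\Phi_j(x,y)\chi_j(z)\chi_0(t),
\end{equation}
where $\Phi_j$ is a normalized transverse state of level $\lambda-j$. The boost takes $\chi_j(z)\chi_0(t)$ into $\sum_k\sqrt{B_j(k)}\,\chi_{j+k}(z)\chi_k(t)$~\cite{kim09}. The spatial function which multiplies $\chi_k(t)$ in $\psi_\eta$ has level $\lambda+k$, so these functions are mutually orthogonal. Their squared norms are the eigenvalues of $\rho_\eta$:
\begin{equation}\label{mix}
p_k=\sum_j q_jB_j(k),\qquad S(\eta)=-\sum_kp_k\ln p_k .
\end{equation}

Let $A_\pm$ and $A_z$ create circular and longitudinal quanta. The state with spin $\ell$, helicity $m$ and $\lambda=\ell+2n_r$ is proportional to
\begin{equation}
\left(A_z^2+2A_+A_-\right)^{n_r}\sum_k\frac{(-1/2)^kA_+^{m+k}A_-^kA_z^{n-2k}}{k!\,(m+k)!\,(n-2k)!}\,|0\rangle ,
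\end{equation}
since the sum is the solid harmonic. Collecting terms, we find that the nonzero weights are
\begin{equation}\label{weights}
q_{\lambda-m-2i}\ \propto\ 4^i\,i!\,(m+i)!\,(\lambda-m-2i)!\left[\sum_k\binom{n_r}{i-k}\frac{(-1/4)^k}{k!\,(m+k)!\,(n-2k)!}\right]^2 .
\end{equation}
Equations (\ref{mix}) and (\ref{weights}) give the entropy for every mass, spin and helicity.

For the lowest state, with $\lambda=\ell$, the weights are
\begin{equation}
q_{n-2i}=\binom{2\ell}{n}^{-1}\frac{2^{n-2i}\,\ell!}{i!\,(m+i)!\,(n-2i)!}.
\end{equation}
This is the distribution of the number $j$ of broken pairs when $n$ objects are drawn from $\ell$ pairs. The probabilities that one given pair and two given pairs are broken lead to
\begin{equation}\label{moments}
\bar j=\frac{n(\ell+m)}{2\ell-1},\qquad \overline{j(j-1)}=\frac{2\ell-1}{2\ell-3}\,\bar j(\bar j-1),\qquad {\rm Var}(j)=\frac{2\bar j(\bar j-1)}{2\ell-3}.
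\end{equation}
We have $\bar j\le n$, and $\bar j-1\le(\ell-1)^2/(2\ell-1)$ for $\ell\ge1$. Hence ${\rm Var}(j)\le n$ always, and ${\rm Var}(j)\le[\frac12+o(1)]\bar j$ as $\ell\to\infty$.

The distribution $B_j$ has mean $(j+1)s^2$ and variance $(j+1)c^2s^2$. The variance of $p_k$ is therefore
\begin{equation}
\Delta^2=(\bar j+1)c^2s^2+s^4\,{\rm Var}(j)\le X/2 .
\end{equation}
By adding a uniform variable on $[0,1]$ to $k$ and comparing with a Gaussian, we obtain $S\le\frac12\ln[2\pi e(\Delta^2+\frac1{12})]$. The lowest oscillator state thus has $S(0)=0$ and
\begin{equation}\label{upper}
S(\eta)\le\tfrac12\ln(1+6X)+0.18 .
\end{equation}
As $n\to\infty$, we have $\bar j=[\frac12+o(1)]N$ and $\Delta^2\le[\frac34+o(1)]Nc^2s^2$. This proves the right half of Eq.(\ref{window}).

Let us compare this with Eq.(\ref{kw}). The Fourier series of $B_n$ is $(c^2-s^2e^{i\omega})^{-n-1}$. By Parseval's formula and Bernoulli's inequality, its purity is
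\begin{equation}\label{pn}
P_n(\eta)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{d\omega}{[1+\sinh^22\eta\,\sin^2(\omega/2)]^{n+1}}\le(1+X)^{-1/2}.
\end{equation}
Its variance is $X/4$, and so
\begin{equation}\label{sn}
\tfrac12\ln(1+X)\le S_n(\eta)\le\tfrac12\ln(1+3X)+0.18 .
\end{equation}
Equation (\ref{universal}) thus follows from Eq.(\ref{mainS}), and Eq.(\ref{upper}) shows that it is sharp up to the constant.

\section{Radial Wave Functions}\label{radial}

We now take an arbitrary separable wave function, with normalized $R$ and $g$. Let
\begin{equation}
G(\xi)=\left(\psi,e^{i(\xi_1z+\xi_2p_z)}\psi\right),\qquad G_t(\xi)=\left(g,e^{i(\xi_1t+\xi_2p_t)}g\right)
\end{equation}
be the characteristic functions of the $z$ and $t$ modes at rest. The boost replaces $t$ and $p_t$ by $ct+sz$ and $cp_t-sp_z$. The density matrix of the boosted $t$ mode therefore has the characteristic function $G_t(c\xi_1,c\xi_2)G(s\xi_1,-s\xi_2)$. It has the same nonzero eigenvalues as $\rho_\eta$.

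The purity of a mode is $1/2\pi$ times the squared $L^2$ norm of its characteristic function. After a change of scale,
\begin{equation}\label{purity}
P(\eta)=\frac{\langle |G|^2\rangle}{c^2},\qquad \langle\,\cdot\,\rangle=\frac1{2\pi\beta^2}\int(\,\cdot\,)\,F(\xi)\,d^2\xi ,
\end{equation}
where $F(\xi)=|G_t(\xi_1/\beta,-\xi_2/\beta)|^2$. Since $g$ is a pure state,
\begin{equation}\label{F}
0\le F\le1,\qquad \int F\,d^2\xi=2\pi\beta^2 .
\end{equation}
The brackets are thus a probability average. Equation (\ref{F}) is all that we need to know about the time-like excitation. In particular, $P\le1/c^2$.

For the rest of this section and the next, let $\ell\ge1$ and
\begin{equation}
\nu=\ell+\tfrac12,\qquad a^2=1-\frac{m^2}{\ell(\ell+1)},\qquad N=a^2\sqrt{\ell(\ell+1)}\le\nu a^2 .
\end{equation}
We expand $R=\sum_kc_kR_k$ in the orthonormal basis
\begin{equation}
R_k(r)=\left[\frac{2\,k!}{\Gamma(k+\nu+1)}\right]^{1/2}r^{\ell+1}e^{-r^2/2}L_k^\nu(r^2).
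\end{equation}
The purity is continuous in $R$, so we may assume that the sum is finite.

The three-dimensional oscillator evolution for a time $\theta$ turns $z$ into $z\cos\theta+p_z\sin\theta$. It leaves $Y_{\ell m}$ unchanged and, apart from a phase, turns $R$ into $R(r,\theta)=\sum_kc_ke^{-2ik\theta}R_k(r)$. Write $\xi=(u\cos\theta,u\sin\theta)$. For a bounded real function $b$, define
\begin{equation}\label{Gb}
G_b(\xi)=\int_0^\infty|R(r,\theta)|^2\,b(aur)\,dr .
\end{equation}
Since $z=r\cos\vartheta$, we have $G=G_\varphi$, where
\begin{equation}\label{phi}
\varphi(w)=\int|Y_{\ell m}|^2\cos\left(\frac{w\cos\vartheta}{a}\right)d\Omega .
\end{equation}
The oscillator is only a tool here, and $R$ need not be one of its eigenfunctions.

The first identity comes from $\int R_k^2r^{-2}dr=1/\nu$, which holds for every $k$. The average over $\theta$ removes the cross terms, and
\begin{equation}\label{kato}
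\int_0^{2\pi}\frac{d\theta}{2\pi}\int_0^\infty\frac{|R(r,\theta)|^2}{r^2}\,dr=\frac1\nu .
\end{equation}
This is the oscillator form of the sharp Kato smoothing relation~\cite{simon92}.

Let $\delta>0$, and let $x_+=\max(x,0)$. The function $(x^2-\delta)_+$ is convex. We apply Jensen's inequality to Eq.(\ref{Gb}), substitute $w=aur$, and use Eq.(\ref{kato}). This gives
\begin{equation}
\int(G_b^2-\delta)_+\,d^2\xi\le\frac{2\pi}{\nu a^2}\int_0^\infty(b^2-\delta)_+\,w\,dw .
\end{equation}
Since $G_b^2\le\delta+(G_b^2-\delta)_+$ and $F\le1$,
\begin{equation}\label{tool1}
\langle G_b^2\rangle\le\delta+\frac1{N\beta^2}\int_0^\infty\left(b(w)^2-\delta\right)_+w\,dw .
\end{equation}
Both $R$ and $g$ have disappeared from the right-hand side.

The second identity concerns $M(\tau,\theta)=\int_0^\infty|R(r,\theta)|^2r^{-1-2i\tau}dr$. It reads
\begin{equation}\label{planch}
\int_0^{2\pi}\frac{d\theta}{2\pi}\int_{-\infty}^\infty|M(\tau,\theta)|^2\,\tau\tanh\pi\tau\,d\tau=1 .
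\end{equation}
This is a form of the known decomposition of the product of a positive and a negative discrete series of $SU(1,1)$~\cite{gk02}. We give a direct derivation.

Put $\alpha=\frac12+i\tau$, and let $d\ge0$ be an integer. The connection formula $L_k^\nu=\sum_j\frac{(\alpha)_{k-j}}{(k-j)!}L_j^{\nu-\alpha}$ and the orthogonality of the Laguerre polynomials give
\begin{align}
\int_0^\infty x^{\nu-\alpha}e^{-x}L_k^\nu L_{k+d}^\nu\,dx
&=\sum_{j=0}^k\frac{(\alpha)_{k-j}(\alpha)_{k+d-j}}{(k-j)!\,(k+d-j)!}\,\frac{\Gamma(\nu+1-\alpha+j)}{j!}\nonumber\\
&=\frac{\Gamma(\nu+1-\alpha)\Gamma(d+\alpha)}{\Gamma(\alpha)}\,\frac{Q_k(\tau^2)}{k!\,(k+d)!}.\label{lag}
\end{align}
Here $Q_k$ is the continuous dual Hahn polynomial with parameters $(\frac12,d+\frac12,\nu+\frac12)$. The second line follows by comparing coefficients in its generating function,
\begin{equation}
\sum_k\frac{Q_k(\tau^2)\,x^k}{k!\,(d+1)_k}=(1-x)^{\alpha-\nu-1}\,{}_2F_1(\alpha,\alpha+d;d+1;x).
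\end{equation}
This formula and the orthogonality relation
\begin{equation}
\frac1{2\pi}\int_0^\infty\left|\frac{\Gamma(\alpha)\Gamma(d+\alpha)\Gamma(\nu+\alpha)}{\Gamma(2i\tau)}\right|^2Q_kQ_{k'}\,d\tau=k!\,(k+d)!\,\Gamma(k+\nu+1)\Gamma(k+d+\nu+1)\,\delta_{kk'}
\end{equation}
are in Sec.~9.3 of Ref.~\cite{kls10}.

We have $|\Gamma(\alpha)|^4/|\Gamma(2i\tau)|^2=4\pi\tau\tanh\pi\tau$. Thus, for each $d$, the functions $\int R_kR_{k+d}\,r^{-1-2i\tau}dr$ with $k=0,1,\dots$ are orthonormal on the real line for the weight $\tau\tanh\pi\tau$. The average over $\theta$ separates the different values of $k'-k$. The left-hand side of Eq.(\ref{planch}) is then $\sum_{k,k'}|c_k|^2|c_{k'}|^2=1$.

To use this identity, let $b(w)=\int h(v)\cos(wv)\,dv$, where $h$ is real, bounded, and supported in a compact subset of $v>0$. For fixed $\theta$, $G_b$ is the cosine transform of an even Schwartz function which vanishes at the origin. Its Mellin transform is
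\begin{equation}
\int_0^\infty G_b\,u^{\sigma-1}du=\frac{\Gamma(\sigma)\cos(\pi\sigma/2)}{a^{\sigma}}\int h(v)v^{-\sigma}dv\int_0^\infty|R(r,\theta)|^2r^{-\sigma}dr .
\end{equation}
This is the standard formula for $0<{\rm Re}\,\sigma<1$, and both sides are analytic for $0<{\rm Re}\,\sigma<3$. At $\sigma=1+2i\tau$, we have $|\Gamma(\sigma)\cos(\pi\sigma/2)|^2=\pi\tau\tanh\pi\tau$. Parseval's formula on this line and Eq.(\ref{planch}) now give
\begin{equation}\label{tool2}
\int G_b^2\,d^2\xi\le\frac{2\pi}{a^2}\,\sup_\tau\left|\int h(v)\,v^{-1-2i\tau}dv\right|^2 .
\end{equation}

\section{Spherical Harmonics}\label{angular}

For a classical orbit, $\cos\vartheta/a$ oscillates harmonically between $-1$ and $1$, and $\varphi$ would be the Bessel function $J_0$. We need to control the error uniformly in $\ell$, $m$ and $w$. In this section $N\ge N_0$, where $N_0$ is a large absolute constant.

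Put $v=\cos\vartheta/a$, and write its probability density as $U(v)^2$ on $|v|\le1/a$. Here $U$ is a multiple of the associated Legendre function, and is even or odd. With $D=1-a^2v^2$, Legendre's equation becomes
\begin{equation}\label{leg}
D(DU')'+N^2(1-v^2)U=0 .
\end{equation}
We use the Liouville--Green method~\cite{olver}. For $0\le v<1$, let
\begin{equation}
\mu=\sqrt{1-v^2},\qquad \zeta=\int_0^v\frac{\mu}{D}\,dv,\qquad W=\mu^{1/2}U .
\end{equation}
Then $W_{\zeta\zeta}+N^2W=VW$, where
\begin{equation}
|V|\,d\zeta=\mu^{-1/2}\left|\left(\tfrac12Dv\mu^{-5/2}\right)'\right|dv\le3\mu^{-5}dv,\qquad \int_0^v\mu^{-5}dv\le\mu^{-3}.
\end{equation}

Let $\epsilon=N^{-1/3}$, and let $v_\epsilon$ be the point where $\mu=\epsilon$. The function $Z=(W+iW_\zeta/N)e^{iN\zeta}$ satisfies $|Z_\zeta|\le|V||Z|/N$. By Gronwall's inequality,
\begin{equation}
|Z(v)-Z(0)|\le\frac{C|Z(0)|}{N\mu^3}\qquad\text{for }0\le v\le v_\epsilon .
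\end{equation}
By parity, $Z(0)$ is real or purely imaginary. With $K=|Z(0)|^2/2$, we obtain
\begin{equation}\label{wkb}
U^2=\frac K\mu\left[1\pm\cos2N\zeta+O\left(\frac1{N\mu^3}\right)\right].
\end{equation}
The integral of the error term over $[0,v_\epsilon]$ is $O(K/N\epsilon^2)=O(K\epsilon)$.

Beyond $v_\epsilon$, we use $E=(DU')^2+N^2(1-v^2)U^2$. It vanishes at $v=1/a$, and Eq.(\ref{leg}) gives $E'=-2N^2vU^2$. Since $DU'=\frac12Dv\mu^{-5/2}W+\mu^{1/2}W_\zeta$,
\begin{equation}
2N^2\int_{v_\epsilon}^{1/a}vU^2\,dv=E(v_\epsilon)\le5N^2\epsilon\,|Z(v_\epsilon)|^2 .
\end{equation}
The probability of this region is therefore $O(K\epsilon)$. We also have $\int_{v_\epsilon}^1dv/\mu=O(\epsilon)$ and $2\int_0^1\cos(wv)\,dv/\mu=\pi J_0(w)$. Thus, uniformly in $w$,
\begin{equation}\label{phi2}
\varphi(w)=K\left[\pi J_0(w)\pm2T_{[0,v_\epsilon]}(w)+O(\epsilon)\right],\qquad T_I(w)=\int_I\frac{\cos2N\zeta\,\cos wv}{\mu}\,dv .
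\end{equation}

The integrals $T_I$ are estimated by van der Corput's lemma~\cite{stein}. If $|\Psi''|\ge\Omega$ on an interval, and the amplitude is positive, monotone and at most $A$, then the integral of $e^{i\Psi}$ times the amplitude is at most $CA\Omega^{-1/2}$ in modulus. Our phases are $\Psi=2N\zeta\pm wv$. Their second derivative does not contain $w$, and
\begin{equation}\label{zeta2}
\zeta''=\frac{v\,(2a^2-1-a^2v^2)}{\mu D^2}.
\end{equation}

Consider first $\frac12\le v\le v_\epsilon$. Let $\mu_*=\sqrt{1-a^2}/a$ and $\kappa=|\mu^2-\mu_*^2|/(\mu^2+\mu_*^2)$. Since $D=a^2(\mu^2+\mu_*^2)\le1$, Eq.(\ref{zeta2}) gives $|\zeta''|\ge\kappa/(2\mu)$. We divide the range into blocks $\mu_j\le\mu\le2\mu_j$, with $\mu_j=2^j\epsilon$ and $j\ge0$. A block on which $\kappa\ge\frac12$ contributes at most $C(N\mu_j)^{-1/2}=C2^{-j/2}\epsilon$.

At most three blocks contain points with $\kappa<\frac12$, since such points have $\mu_*/\sqrt3<\mu<\sqrt3\mu_*$. From each of these blocks we remove the interval where $\kappa<\epsilon/(2\mu_j)$. As $\kappa=|\tanh\ln(\mu/\mu_*)|$, the variable $\mu$ changes by $O(\epsilon)$ on this interval. As $dv/\mu\le2|d\mu|$, the interval contributes $O(\epsilon)$. On the remaining parts, $|\Psi''|\ge N\epsilon/(4\mu_j^2)$ and the amplitude is at most $1/\mu_j$. They contribute $C(N\epsilon)^{-1/2}=C\epsilon$. Therefore $T_{[1/2,v_\epsilon]}=O(\epsilon)$.

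For $0\le v\le\frac12$, the amplitude is bounded and $|\zeta''|\ge v|2a^2-1-a^2v^2|$. If $a^2\le\frac14$, this is at least $v/2$. We remove $[0,\epsilon]$, apply the lemma to the rest, and again obtain $O(\epsilon)$.

If $a^2>\frac14$, let $v_0=N^{-1/11}$. The part of $[v_0,\frac12]$ where $|2a^2-1-a^2v^2|<N^{-4/11}$ is an interval of length $O(N^{-3/11})$. Elsewhere on $[v_0,\frac12]$, we have $|\Psi''|\ge N^{6/11}$. Thus $T_{[v_0,1/2]}=O(N^{-3/11})$. Collecting these estimates,
\begin{equation}\label{split}
\varphi=\pi K\,(J_0+b_1+b_2),\qquad |b_1|\le CN^{-3/11},\qquad |b_2|\le CN^{-1/11},
\end{equation}
where $b_2=\pm(2/\pi)T_{[0,v_0]}$ if $a^2>\frac14$, and $b_2=0$ otherwise. From $\varphi(0)=1$, we find $\pi K=1+O(N^{-1/11})$.

The term $b_2$ needs a separate argument. When $a^2=\frac12$, $\zeta''$ vanishes to third order at $v=0$, and the uniform bound on $b_2$ is too weak. We use Eq.(\ref{tool2}) instead. Divide $(0,v_0]$ into the intervals $I=[v_j/2,v_j]$, with $v_j=2^{-j}v_0$, and take $h=\cos(2N\zeta)/\mu$ on $I$.

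In the variable $\ln v$, the phases in Eq.(\ref{tool2}) are $\pm2N\zeta-2\tau\ln v$. Their second derivative is $\pm2Nv(v\zeta')'$, and
\begin{equation}
(v\zeta')'=\frac\mu D\left(1-\frac{v^2}{\mu^2}+\frac{2a^2v^2}{D}\right)\ge\frac12\qquad\text{for }v\le\frac12 .
\end{equation}
The lemma and Eq.(\ref{tool2}), with $a^{-2}<4$, give $\int G_{T_I}^2d^2\xi\le C/(Nv_j)$. Since $|G_{T_I}|\le Cv_j$, we have $\int G_{T_I}^4d^2\xi\le Cv_j/N$. Summing the $L^4$ norms over $j$,
\begin{equation}
\|G_{b_2}\|_4\le C(v_0/N)^{1/4}=CN^{-3/11}.
\end{equation}
By Eq.(\ref{F}), $\|F\|_2\le\sqrt{2\pi}\,\beta$, and the Schwarz inequality gives $\langle G_{b_2}^2\rangle\le CN^{-6/11}/\beta$. The same bound holds for $b_1$, by Eq.(\ref{split}). We conclude that
\begin{equation}\label{reduce}
\langle G^2\rangle^{1/2}\le\left(1+CN^{-1/11}\right)\left[\langle G_{J_0}^2\rangle^{1/2}+\frac{CN^{-1/44}}{(N\beta^2)^{1/4}}\right]
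\end{equation}
for all $R$, $g$ and $\eta$.

\section{Feynman's Rest of the Universe}\label{restof}

Let us first finish the separable case, with $N\ge N_0$. We apply Eq.(\ref{tool1}) to $b=J_0$. The substitution $x=\delta w$ gives
\begin{equation}
\Lambda(\delta)\equiv\delta\int_0^\infty(J_0^2-\delta)_+\,w\,dw=\int_0^\infty\left[wJ_0(w)^2-x\right]_+dx .
\end{equation}
The classical bound $wJ_0^2\le2/\pi$~\cite{watson} shows that $\Lambda\le2/\pi^2$. For large $w$, we have $wJ_0^2=(2/\pi)\cos^2(w-\pi/4)+o(1)$. As $\delta\to0$, $\Lambda$ therefore tends to the mean value of $(2/\pi^2)\cos^4w$, which is $3/(4\pi^2)$.

We choose $\delta=\sqrt3/(2\pi\beta\sqrt N)$ and use Eq.(\ref{reduce}). The result is
\begin{equation}\label{fast}
\langle G^2\rangle\le\frac{C}{\beta\sqrt N}\quad\text{for all }\beta,\qquad \langle G^2\rangle\le\frac{\sqrt3/\pi+o(1)}{\beta\sqrt N}\quad\text{as }N\beta^2\to\infty .
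\end{equation}

For slow hadrons we need one more estimate. Since $|J_0|<0.77$ for $w\ge1$, Eq.(\ref{split}) gives $|\varphi|\le0.8$ there, if $N_0$ is large enough. The function $\varphi^2$ is the characteristic function of a symmetric distribution, so $1-\varphi(2w)^2\le4[1-\varphi(w)^2]$. By repeatedly doubling $w$ until it lies in $[1,2]$, we obtain
\begin{equation}
\varphi(w)^2\le1-0.09\min(1,w^2).
\end{equation}
Put $x_0=\min(1,N\beta^2)$, and use Eq.(\ref{tool1}) with $b=\varphi$ and $\delta=1-0.09x_0$. Then
\begin{equation}\label{slow}
\langle G^2\rangle\le1-0.09x_0+\frac{0.09x_0^2}{4N\beta^2}\le1-0.06x_0 .
\end{equation}

Equations (\ref{fast}) and (\ref{slow}) imply $\langle G^2\rangle\le(1+\gamma_1N\beta^2)^{-1/2}$ for a small absolute constant $\gamma_1>0$. We use the former when $N\beta^2\ge2C^2$. Otherwise we use the latter, together with $(1+x)^{-1/2}\ge1-x/2$. By Eq.(\ref{purity}),
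\begin{equation}
P(\eta)\le\left(c^4+\gamma_1Nc^2s^2\right)^{-1/2}.
\end{equation}
If $N<N_0$ or $\ell=0$, then $n+1\le\sqrt2N_0$, and it is enough to use $P\le c^{-2}\le(1+c^2s^2)^{-1/2}$. This proves Eq.(\ref{mainP}). Let $P_*$ be the supremum of the purity over separable wave functions with given $\ell$, $m$ and $\eta$. The second part of Eq.(\ref{fast}) says that
\begin{equation}\label{pstar}
P_*\le\frac{2\sqrt3+o(1)}{\pi\sqrt N\sinh2\eta}\qquad\text{as }n\beta^2\to\infty .
\end{equation}

Next, let space and time be entangled already at rest. We follow Hirschman's method of differentiating an interpolation inequality~\cite{hir57}. A related use of Schatten norms for entanglement appears in Ref.~\cite{nw26}.

We regard $f(r,t)$ and $\psi_\eta({\bf x},t)$ as operator kernels, and now let $\|\cdot\|_p$ denote the Schatten norms. The linear map ${\cal B}:f\mapsto\psi_\eta$ preserves inner products. For a normalized separable $f$, we have $\|{\cal B}f\|_4^4=P\le P_*$. The Schmidt decomposition and the triangle inequality then give $\|{\cal B}f\|_4\le P_*^{1/4}\|f\|_1$ for every trace-class $f$.

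We may assume that $S(0)$ and $S(\eta)$ are finite. Write the Schmidt decompositions as $f=\sum_j\sqrt{\alpha_j}\,{\cal R}_jg_j$ and $\psi_\eta=\sum_k\sqrt{p_k}\,\Phi_k\Gamma_k$. On the strip $0\le{\rm Re}\,\sigma\le1$, define
\begin{equation}
f_\sigma=\sum_j\alpha_j^{(1+\sigma)/2}\,{\cal R}_jg_j,\qquad \Psi_\sigma=\sum_kp_k^{(2+\sigma)/4}\,\Phi_k\Gamma_k,\qquad \Theta(\sigma)=(\Psi_{\bar\sigma},{\cal B}f_\sigma).
\end{equation}
The function $\Theta$ is continuous on the strip, analytic inside it, and bounded by one. On the line ${\rm Re}\,\sigma=1$, we have $\|f_\sigma\|_1=\|\Psi_{\bar\sigma}\|_{4/3}=1$, and so $|\Theta|\le P_*^{1/4}$ there. By the three-lines theorem, $|\Theta(\sigma)|\le P_*^{\sigma/4}$ for real $\sigma$ in $(0,1)$.

For such $\sigma$, the relation $\Psi_0={\cal B}f_0$ gives
\begin{equation}
1-\Theta(\sigma)=\sum_kp_k\left(1-p_k^{\sigma/4}\right)+\sum_j\alpha_j\left(1-\alpha_j^{\sigma/2}\right)-\left(\Psi_0-\Psi_\sigma,\,{\cal B}(f_0-f_\sigma)\right).
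\end{equation}
The two sums are at most $\sigma S(\eta)/4$ and $\sigma S(0)/2$. The quantity $\sigma^{-1}\alpha_j(1-\alpha_j^{\sigma/2})^2$ tends to zero with $\sigma$, and is bounded by $-\frac12\alpha_j\ln\alpha_j$. By dominated convergence, $\|f_0-f_\sigma\|_2^2=o(\sigma)$. The same is true of $\|\Psi_0-\Psi_\sigma\|_2^2$, so the last term is $o(\sigma)$. Dividing by $\sigma$ and letting $\sigma\to0$, we arrive at
\begin{equation}
S(\eta)+2S(0)\ge-\ln P_* .
\end{equation}
Together with Eqs.(\ref{mainP}) and (\ref{pstar}), this proves Eq.(\ref{mainS}) and the left half of Eq.(\ref{window}).

The helicity need not be sharp. Let $\psi=\sum_mY_{\ell m}f_m/r$, with $w_m=\int|f_m|^2dr\,dt$. The boost conserves $m$, so the density matrix of the $t$ mode is a mixture with weights $w_m$. By concavity of the entropy,
\begin{equation}
S(\eta)+2S(0)\ge\frac12\sum_mw_m\ln\left[1+\gamma(\ell-|m|+1)\sinh^22\eta\right].
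\end{equation}

Finally, let us return to the choice $g=\chi_0$ of Refs.~\cite{kno79,kim09}, keeping $R$ arbitrary. We fix $\eta$, and let $n\to\infty$ with $n/\ell\to0$, so that $N/n\to2$. Now $F=\exp(-u^2/2\beta^2)$. Weber's integral~\cite{watson} and the asymptotic form of $I_0$ give
\begin{equation}
\frac1{\beta^2}\int_0^\infty F\,J_0(aur)^2\,u\,du=e^{-x}I_0(x)\le\frac1{\sqrt{2\pi x}}+\frac Cx,\qquad x=a^2\beta^2r^2 .
\end{equation}
By Eq.(\ref{kato}), the mean of $r^{-2}$ over $r$ and $\theta$ is $1/\nu$, and the mean of $r^{-1}$ is at most $\nu^{-1/2}$. Jensen's inequality thus yields
\begin{equation}
\langle G_{J_0}^2\rangle\le\frac1{\beta\sqrt{2\pi N}}+\frac C{N\beta^2}.
\end{equation}
Equation (\ref{reduce}) then gives $P\le[1+o(1)]/(\sqrt{\pi n}\sinh2\eta)$, uniformly in $R$.

The lowest oscillator state reaches this value. By Eq.(\ref{moments}), $\bar j/n\to1$ and ${\rm Var}(j)=o(n)$. The Fourier series of $p_k$ is $\sum_jq_j(c^2-s^2e^{i\omega})^{-j-1}$, and
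\begin{equation}
\ln(c^2-s^2e^{i\omega})=-is^2\omega+\tfrac12c^2s^2\omega^2+O(\omega^3).
\end{equation}
At $\omega=x/(cs\sqrt n)$, the squared modulus of this series therefore tends to $e^{-x^2}$. Parseval's formula and Fatou's lemma give $\liminf cs\sqrt n\,P\ge1/(2\sqrt\pi)$. Laplace's method gives the same value for Eq.(\ref{pn}). Hence
\begin{equation}\label{exact}
\sup_RP(\eta)=\frac{1+o(1)}{\sqrt{\pi n}\,\sinh2\eta}=[1+o(1)]\,P_n(\eta).
\end{equation}
In this limit, the purity computed in Ref.~\cite{kim09} is the largest that any radial function allows.

\section*{CONCLUSIONS}

The entropy of Eq.(\ref{kw}) was derived for one family of solutions of one equation. We have shown that, with $n=\ell-|m|$, it is the least possible value of $S(\eta)+2S(0)$ over all two-quark wave functions of given spin and helicity, up to an absolute constant. For a hadron without entropy at rest, this is a bound on $S(\eta)$ itself. At large $n\beta^2$, no change of the potential or of the time-like excitation can lower the entropy of the oscillator state by as much as one bit. With $t$ in its ground state and $1\ll n\ll\ell$, the oscillator also has asymptotically the greatest purity.

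Three questions remain. We have not computed the best value of $\gamma$. We do not know whether the term $2S(0)$ can be omitted for wave functions which are entangled at rest. The extension to three quarks is also open.

\end{document}
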